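# Convolution Equations in Small Space: Blocks, Sparse Corrections and the Limits of Boolean Grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boolean grammars extend context-free grammars with conjunction and negation. Their parsing tables solve equations built from a convolution of quantale-valued functions. In this setting we answer two questions posed by Okhotin in 2007. Every language generated by a Boolean grammar is recognisable in deterministic space $O((n\log n)^{2/3})$, where the previous bound was linear. Moreover, some one-letter language that a multitape Turing machine recognises in quasilinear time and linear space has no Boolean grammar. The first result also shows that no Boolean grammar describes the inequivalence of regular expressions.

## 1. Introduction

Parsing a word amounts to computing a convolution. Let $f\,[i,j]$ be the set of nonterminals that generate the part of the word between positions $i$ and $j$. A tabular parser forms

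$$(f*f)\,[i,j]=\bigcup_{i<k<j} f\,[i,k]\times f\,[k,j].$$

It cuts the segment $[i,j]$ in every possible way and records which pairs of nonterminals fit the two pieces. The rules of the grammar then determine $f\,[i,j]$. A context-free rule asks for one pair to be present. Okhotin's conjunctive grammars [Okh01] may ask for several, and his Boolean grammars [Okh04] may also ask for pairs to be absent. We call the languages of the latter *Boolean*. They include all conjunctive languages.

Boolean languages can be parsed by fast matrix multiplication [Okh14], as in Valiant's algorithm for context-free ones [Val75]. They can also be recognised in deterministic linear space [Okh04]. Over one letter they need not be regular [Jeż08], and they can be recognised in quasilinear time [OR12]. Much less is known about what these grammars cannot express. Okhotin's list of nine open problems [Okh07], discussed again in his survey [Okh13], contains the following two.

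1. Is there a language, recognisable deterministically in quadratic time and linear space, that has no Boolean grammar?
2. Are all Boolean languages in $\mathrm{DSPACE}(n^{1-\varepsilon})$ for some $\varepsilon>0$?

To our knowledge both have remained open. The closest recent result is Williams's simulation of time $t$ in space $O(\sqrt{t\log t})$ [Wil25], which rests on the tree evaluation procedure of Cook and Mertz [CM24]. It does not answer the second question, because the known parsers need at least quadratic time. Combined with the one-letter algorithm of [OR12], it does yield a non-Boolean language in linear space. Yet it gives no polynomial time bound for that language, so it does not answer the first question either.

The main contribution of this article is a positive answer to both questions. Every Boolean language lies in $\mathrm{DSPACE}((n\log n)^{2/3})$ (Theorem 5.1), and there is a non-Boolean language over one letter that is recognisable simultaneously in time $O(n\log^{11}n)$ and space $O(n)$ (Theorem 7.1). Time is measured on multitape Turing machines. If the first question is read for single-tape machines, our bound becomes $O(n^2\log^{11}n)$ and misses the target by the logarithmic factor.

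We state our equations using the relational convolution of Dongol, Hayes and Struth [DHS21]. It treats the ternary relation that describes the splittings and the algebra that supplies the weights as independent parameters. We vary each of them. Dividing the relation separates the splittings that touch a small block from all others. Replacing the weights by numbers makes the sum over the others reversible. Returning to the original, idempotent weights shows that a suitable part of the relation can be dropped at the price of few errors.

More specifically, we introduce convolution equations and present grammars as instances (Section 2). We adapt the Cook–Mertz procedure to circuits with unbounded sums (Section 3), derive a space bound for general convolution equations (Section 4), and specialise it to segments (Section 5). The use of that procedure on blocks of a computation is due to Williams. A different argument gives sublinear space in quasilinear time over the natural numbers (Section 6). It borrows the depth reduction of Erdős, Graham and Szemerédi [EGS75] and Valiant [Val77]. The separations follow from these bounds (Section 7).

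## 2. Convolution Equations over Ternary Relations

This section recalls relational convolution from [DHS21] and defines the equations studied in the sequel.

All machines are deterministic multitape Turing machines with a read-only input tape, which is not counted as space. We write $[N]=\{0,\dots,N-1\}$ and $\log n=\max(1,\lceil\log_2 n\rceil)$.

A *quantale* is a complete lattice with an associative multiplication that preserves all suprema in each argument. Its least element $0$ is therefore an annihilator. Throughout, $Q$ is a fixed finite quantale with at least two elements. Constants in $O$-notation may depend on $Q$.

**Definition 2.1.** Let $R\subseteq X\times X\times X$. If $R\,x\,y\,z$ holds, then $(y,z)$ is a *splitting* of $x$, and $y$ and $z$ are *factors* of $x$. The pair $(X,R)$ is a *frame* if $X$ is finite and the factor relation is acyclic. The *convolution* of $f,g:X\to Q$ is

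$$(f*_Rg)\,x=\bigsqcup\{f\,y\cdot g\,z\mid R\,x\,y\,z\}.$$

For functions into $\mathbb N$, the supremum is replaced by the sum over all splittings.

**Definition 2.2.** A *convolution equation* on a frame has the form

$$f\,x=\Phi_x\big((f*_Rf)\,x\big)\qquad(x\in X),$$

where the maps $\Phi_x:Q\to Q$ are arbitrary.

The $\Phi_x$ need not be monotone. By induction along the factor relation, every convolution equation has exactly one solution.

**Lemma 2.3.** *Let $(X,R)$ be a frame, $S,T\subseteq R$, $f:X\to Q$ and $x\in X$. For $u\in Q$, let $\chi_u:X\to\mathbb N$ be the characteristic function of $\{y\mid f\,y=u\}$.*

(a) $f*_{S\cup T}f=(f*_Sf)\sqcup(f*_Tf)$.

(b) $(f*_Sf)\,x=\bigsqcup\{u\cdot v\mid(\chi_u*_S\chi_v)\,x>0\}$.

(c) *There is a set of at most $|Q|$ splittings of $x$ in $S$ whose products $f\,y\cdot f\,z$ have supremum $(f*_Sf)\,x$.*

*Proof.* Part (a), which appears in [DHS21], is immediate from the definition. For (b), $(\chi_u*_S\chi_v)\,x$ counts the splittings with $f\,y=u$ and $f\,z=v$. For (c), choose one splitting for each product that occurs. ∎

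We now turn to grammars. By Okhotin's normal form theorem [Okh04], every Boolean language is generated by a grammar with rules of the forms

$$A\to a,\qquad A\to B_1C_1\,\&\cdots\&\,B_kC_k\,\&\,\neg D_1E_1\,\&\cdots\&\,\neg D_lE_l\,\&\,\neg\varepsilon\qquad(k\ge1,\ l\ge0).$$

There may also be a rule $S\to\varepsilon$ if the start symbol $S$ occurs in no right-hand side. A nonterminal $A$ generates a letter $a$ exactly if $A\to a$ is a rule. It generates a longer word exactly if, for some rule for $A$ of the second form, the word lies in every concatenation $B_iC_i$ and in no $D_iE_i$. The empty word does not affect complexity bounds, and we ignore it.

**Example 2.4 (Segments).** Let $V$ be the set of nonterminals of such a grammar. Let $Q$ be the powerset of the disjoint union $V\cup(V\times V)$, with

$$U\cdot U'=(U\cap V)\times(U'\cap V).$$

This product preserves unions, and it is associative because all triple products are empty.

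For a word $a_1\dots a_n$, let $X$ consist of the segments $[i,j]$ with $0\le i<j\le n$. The splittings of $[i,j]$ are the pairs $([i,k],[k,j])$ with $i<k<j$. If $j=i+1$, let $\Phi_{[i,j]}\,U$ be the set of all $A$ with a rule $A\to a_j$. Otherwise, let it be the set of all $A$ with a rule of the second form whose positive pairs all lie in $U$ and whose negated pairs all lie outside $U$.

By induction on $j-i$, the solution $f\,[i,j]$ is the set of nonterminals that generate $a_{i+1}\dots a_j$. ∎

**Example 2.5 (Lengths).** For a word $a^n$, the value $f\,[i,j]$ depends only on $j-i$. We may thus take $X=\{1,\dots,n\}$ with $R\,x\,y\,z\Leftrightarrow x=y+z$. Then $f\,1$ is a constant, and the maps $\Phi_x$ coincide for all $x\ge2$. ∎

## 3. Circuits with Sums and Tables

This section provides the evaluation procedure behind our first bound. It is that of Cook and Mertz [CM24], see also Goldreich's exposition [Gol24], with sums accumulated in place as in Ben-Or and Cleve's register programs [BC92]. We give a full proof because we need sums of unbounded fan-in.

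**Definition 3.1.** A *table circuit* of size $M\ge2$ is a directed acyclic graph whose gates have names and values in $[M]$. Gates are of two kinds.

- A *sum gate* $g$ has the value $\sum_{g'}c(g,g')\,\mathrm{val}(g')$, computed in $\mathbb N$, with coefficients in $[M]$. Its predecessors are the $g'$ with $c(g,g')\ne0$.
- A *table gate* $g$ has predecessors $g_1,\dots,g_k$, where $k\ge0$, and the value $T_g(\mathrm{val}(g_1),\dots,\mathrm{val}(g_k))$ for some $T_g:[M]^k\to[M]$.

The circuit has *width* $w$, where $1\le w\le M$, if no table gate has more than $w$ predecessors. It has *depth* $h$ if no path has more than $h$ gates. It is *given in space $s$* if $M$, $w$, the kind of a gate, the coefficients, the $i$th predecessor of a table gate and the values of the maps $T_g$ can all be computed in space $s$ from the input and the respective arguments.

**Proposition 3.2.** *The value of any gate of such a circuit can be computed in space $O((w+h)\log M+s)$.*

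*Proof.* Let $p$ be the least prime above $wM+1$. It has $O(\log M)$ bits and can be found by trial division. For a table gate with $k$ predecessors, define over $\mathbb F_p$

$$\widehat T_g(t_1,\dots,t_k)=\sum_{a\in[M]^k}T_g(a)\prod_{i=1}^k\ \prod_{c\in[M]\setminus\{a_i\}}\frac{t_i-c}{a_i-c}.$$

This polynomial agrees with $T_g$ on $[M]^k$ and has degree at most $w(M-1)<p-1$. By running through all $a$, it can be evaluated at any point in space $O(w\log M+s)$.

The sum $\sum_{\sigma\in\mathbb F_p^\times}\sigma^d$ is $-1$ for $d=0$ and vanishes for $0<d<p-1$. For any $\tau,u\in\mathbb F_p^k$, the polynomial $\sigma\mapsto\widehat T_g(\sigma\tau+u)$ has constant term $\widehat T_g(u)$. Hence

$$-\sum_{\sigma\in\mathbb F_p^\times}\widehat T_g(\sigma\tau+u)=\widehat T_g(u).\tag{1}$$

We use global registers $r_0,\dots,r_w$ over $\mathbb F_p$ and define a recursive procedure $\mathrm{Add}(g,\lambda,j)$. Whatever the registers contain, it is to add $\lambda\,\mathrm{val}(g)$ to $r_j$ and restore all other registers.

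If $g$ is a sum gate, the procedure calls $\mathrm{Add}(g',\lambda\,c(g,g'),j)$ for each predecessor $g'$.

If $g$ is a table gate, let $j_1,\dots,j_k$ be the first $k$ indices different from $j$. For each $\sigma\in\mathbb F_p^\times$, the procedure performs three steps.

1. For $i=1,\dots,k$, multiply $r_{j_i}$ by $\sigma$ and call $\mathrm{Add}(g_i,1,j_i)$.
2. Subtract $\lambda\,\widehat T_g(r_{j_1},\dots,r_{j_k})$ from $r_j$.
3. For $i=1,\dots,k$, call $\mathrm{Add}(g_i,-1,j_i)$ and divide $r_{j_i}$ by $\sigma$.

Correctness follows by induction along the circuit. The case of sum gates is clear. For a table gate, let $\tau$ be the initial contents of $r_{j_1},\dots,r_{j_k}$, and let $u$ list the values of the predecessors. These registers hold $\sigma\tau+u$ after the first step and $\tau$ after the third. By (1), the total change to $r_j$ is $\lambda\,T_g(u)$.

Starting from zero registers, $\mathrm{Add}(g,1,0)$ therefore leaves $\mathrm{val}(g)\bmod p$ in $r_0$. This determines the value, because $M<p$.

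The registers take $O(w\log M)$ bits. At most $h$ calls are active at once, and each stores its arguments and loop counters in $O(\log M)$ bits. Neither an evaluation of $\widehat T_g$ nor a query to the circuit makes a recursive call, so they all share one work area of size $O(w\log M+s)$. ∎

## 4. Convolution over Blocks

We now translate convolution equations into table circuits. The main result of this section (Theorem 4.3) bounds the space in terms of the information that enters a block. The number of other blocks from which this information comes plays no role.

**Definition 4.1.** A *blocking of height $h$* of a frame is a partition of $X$ into *blocks*, each with a rank in $[h]$, such that every factor of $x$ lies in the block of $x$ or in a block of smaller rank.

Let $B$ be a block. A splitting of $x\in B$ is *outer* if neither of its factors lies in $B$, and *local* otherwise.

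- $E(B)$ is the set of elements of $B$ that have an outer splitting.
- $H(B)$ is the set of elements outside $B$ that occur in a local splitting of an element of $B$.

The *interface* of $B$ is the disjoint union $I(B)=E(B)\cup H(B)$. The blocking has *width* $w$ if $|I(B)|\le w$ for every block.

Write $R=R_{\rm loc}\cup R_{\rm out}$ accordingly. Each map $\iota:I(B)\to Q$ determines a *local solution* $f_\iota:B\cup H(B)\to Q$. It equals $\iota$ on $H(B)$, and on $B$ it is defined recursively by

$$f_\iota\,x=\Phi_x\big(e\,x\sqcup(f_\iota*_{R_{\rm loc}}f_\iota)\,x\big),$$

where $e\,x=\iota\,x$ for $x\in E(B)$ and $e\,x=0$ otherwise.

**Lemma 4.2.** *Let $f$ solve the convolution equation. Let $\iota_B$ equal $f$ on $H(B)$ and $f*_{R_{\rm out}}f$ on $E(B)$. Then $f_{\iota_B}$ and $f$ agree on $B$.*

*Proof.* Here $e\,x=(f*_{R_{\rm out}}f)\,x$ for every $x\in B$. By Lemma 2.3(a), $f$ satisfies the recursion that defines $f_{\iota_B}$. That recursion has only one solution, since the factor relation is acyclic. ∎

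Suppose that $X\subseteq[N]$, where $N\ge2$ and $w\le N$. We say that an equation with a blocking is *given in space $s$* if the following are computable from the input in that space: the numbers $N$ and $w$, membership in $X$ and $R$, whether two elements share a block, and the map $(x,\iota)\mapsto f_\iota\,x$. Here $\iota$ is supplied as a list of values, in the order of the interface of the block of $x$.

**Theorem 4.3.** *Let a convolution equation on $X\subseteq[N]$, with a blocking of width $w$ and height $h$, be given in space $s$. Then any value of its solution can be computed in space $O(w+h\log N+s)$.*

*Proof.* Identify $Q$ with $[q]$ as a set, and let $\ell=\log N$. We build a table circuit with five families of gates. In each case, $B$ is the block of $x$.

- $\mathrm{Pair}(y,z,u,v)$ is a table gate with predecessors $\mathrm{Val}(y)$ and $\mathrm{Val}(z)$. It returns $1$ if their values are $u$ and $v$, and $0$ otherwise.
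- $\mathrm{Count}(x,u,v)$ is the sum of the gates $\mathrm{Pair}(y,z,u,v)$ over all outer splittings $(y,z)$ of $x$.
- $\mathrm{Out}(x)$ is a table gate with the $q^2$ predecessors $\mathrm{Count}(x,u,v)$. It returns the supremum of those $u\cdot v$ whose count is positive.
- List $I(B)$ in increasing order. Represent each $y\in H(B)$ by $\mathrm{Val}(y)$ and each $y\in E(B)$ by $\mathrm{Out}(y)$. Cut the list into groups of $\ell$ gates, the last of which may be shorter. $\mathrm{Pack}(x,i)$ is the sum of the $i$th group with coefficients $1,q,q^2,\dots$.
- $\mathrm{Val}(x)$ is a table gate whose predecessors are the gates $\mathrm{Pack}(x,i)$. It reads their digits in base $q$ as a map $\iota:I(B)\to Q$ and returns $f_\iota\,x$.

Tables return $0$ on arguments that are not of the expected form.

Following predecessors from $\mathrm{Val}(x)$, any path ends or reaches another gate $\mathrm{Val}(y)$ within five steps. This $y$ lies outside $B$ and is a factor of an element of $B$, so its block has smaller rank. The circuit is therefore acyclic and has depth $O(h)$.

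We show by induction on ranks that $\mathrm{Val}(x)$ has the value $f\,x$. For $x\in B$, the induction hypothesis shows that $\mathrm{Count}(x,u,v)$ has the value $(\chi_u*_{R_{\rm out}}\chi_v)\,x$. By Lemma 2.3(b), $\mathrm{Out}(x)$ has the value $(f*_{R_{\rm out}}f)\,x$. The Pack gates thus encode $\iota_B$, and Lemma 4.2 applies.

All values are at most $\max(N^2,q^\ell)$, and the number of gates is polynomial in $N$. We may therefore take $M=N^{O(1)}$. The width of the circuit is $O(w/\ell+1)$. Interfaces can be enumerated by searching through $R$, so the circuit is given in space $O(w+\log N+s)$. Proposition 3.2 now yields the claim. ∎

## 5. Convolution Equations over Segments

This section applies Theorem 4.3 to grammars. The relevant property of segments is that, if one factor is almost the whole segment, then the other is short and lies at a known place.

**Theorem 5.1.** *Every Boolean language, and hence every conjunctive language, lies in $\mathrm{DSPACE}((n\log n)^{2/3})$.*

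*Proof.* Take the equation of Example 2.4, with segments numbered within $[(n+1)^2]$. Let $b=\lceil(n\log n)^{1/3}\rceil$. The blocks are the nonempty sets

$$B_{I,J}=\{[i,j]\in X\mid\lfloor i/b\rfloor=I,\ \lfloor j/b\rfloor=J\},$$

and $B_{I,J}$ has rank $J-I$. Each block has at most $b^2$ elements.

The two factors in a splitting of an element of $B_{I,J}$ lie in $B_{I,K}$ and $B_{K,J}$ for some $I\le K\le J$. Each of these blocks is either $B_{I,J}$ itself or of smaller rank. We thus have a blocking of height $\lfloor n/b\rfloor+1$.

The splitting is local only if $K=J$ or $K=I$. Hence

$$E(B_{I,J})\subseteq B_{I,J}\qquad\text{and}\qquad H(B_{I,J})\subseteq B_{I,I}\cup B_{J,J},$$

and no interface has more than $3b^2$ elements.

The frame, the blocks and the maps $\Phi_x$ are computable in space $O(\log n)$. A local solution is computed in space $O(b^2+\log n)$ by filling in a table for the block, in order of increasing segment length.

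By Theorem 4.3, $f\,[0,n]$ can be computed in space

$$O\big(b^2+(n/b)\log n\big)=O\big((n\log n)^{2/3}\big).$$

The word belongs to the language exactly if this set contains the start symbol. ∎

This answers the second question, for every $\varepsilon<1/3$.

Theorem 4.3 also applies to frames that do not come from concatenation. In the following instance each block depends on only a bounded number of others, so the argument is close to that of [Wil25].

**Example 5.2 (Cellular Automata).** Consider a one-dimensional cellular automaton on $n$ cells that runs for $O(n)$ steps. Let $X$ consist of the pairs $(t,i)$ of a time and a cell. For $t>0$, the splittings of $(t,i)$ are the pairs $(y,y)$ with $y=(t-1,i')\in X$ and $|i-i'|\le1$.

Let $Q$ be the powerset of the set of pairs of a state and a residue modulo $3$, with intersection as multiplication. Let $f\,(t,i)$ be the singleton that records the state of cell $i$ at time $t$, together with $i\bmod3$. Then $f*f$ lists the previous states of the neighbourhood, so $f$ solves a convolution equation.

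Form blocks according to $\lfloor t/b\rfloor$ and $\lfloor(t+i)/b\rfloor$, with the sum of these numbers as rank. The height is $O(n/b)$. Each $H(B)$ is empty, and $E(B)$ lies within the first row and the first two diagonals of $B$. Local solutions are computed row by row in space $O(b+\log n)$. With $b=\lceil\sqrt{n\log n}\rceil$, the language of the automaton lies in $\mathrm{DSPACE}(\sqrt{n\log n})$. ∎

## 6. Convolution Equations over the Natural Numbers

The procedure of Section 3 does not run in polynomial time, so the first question requires another method. This section shows that a smaller saving of space is possible in quasilinear time for the frame of Example 2.5.

For computations of bounded fan-in, savings of this kind are known from pebbling [HPV77, LT82]. Convolution has unbounded fan-in. We overcome this by omitting some splittings and storing the few results that change.

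Throughout this section, $f:\mathbb N\to Q$ satisfies

$$f\,0=0,\qquad f\,x=\Phi\big((f*f)\,x\big)\quad(x\ge2),$$

where $f\,1$ and $\Phi$ are fixed and $*$ is taken with respect to $x=y+z$. As $f\,0=0$, the splittings $(0,x)$ and $(x,0)$ contribute nothing. We write $f_I$ for the function that equals $f$ on $I$ and $0$ elsewhere, and $f_{<t}$ for $f_{[0,t)}$.

The first lemma is the online convolution method of Fischer and Stockmeyer [FS74], applied to grammars in [OR12]. We include a proof in order to control the space.

**Lemma 6.1.** *Let $\ell$ be a power of two. Each of the following can be computed simultaneously in space $O(\ell)$ and in the time stated.*

(a) *The convolution of two $Q$-valued arrays of length at most $\ell$, in time $O(\ell\log^7\ell)$.*

(b) *For $t\ge\max(\ell,2)$, the values of $f$ on $[t,t+\ell)$, given those of $f$ on $[0,\ell)$ and those of $f_{<t}*f_{<t}$ on $[t,t+\ell)$, in time $O(\ell\log^8\ell)$.*

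(c) *The values of $f$ on $[0,\ell)$, in time $O(\ell\log^8\ell)$.*

*Proof.* (a) Cut both arrays into pieces of length $\lceil\ell/\log^3\ell\rceil$. By Lemma 2.3(b), it suffices to convolve characteristic functions over $\mathbb N$ for each of the $O(\log^6\ell)$ pairs of pieces. Write these functions as integers with $1+\log\ell$ bits per entry. Their product lists the entries of the convolution, with no carries between entries.

Integers of $r$ bits can be multiplied in time $O(r\log^2r)$ [SS71]. Each product therefore takes time, and hence space, $O(\ell)$. Locating the pieces and joining the result to the output takes time $O(\ell\log\ell)$ per pair.

(b) For $\ell=1$, apply $\Phi$ to the given value. Otherwise let $t'=t+\ell/2$ and compute $g=f_{[t,t')}$ recursively. If $x<t+\ell$ has a splitting with one factor in $[t,t')$, then the other factor is below $\ell\le t$. On $[t',t+\ell)$ we thus have

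$$f_{<t'}*f_{<t'}=(f_{<t}*f_{<t})\sqcup(g*f_{<\ell})\sqcup(f_{<\ell}*g).$$

Compute this by (a), and treat $[t',t+\ell)$ recursively. Arguments are passed as copies on a stack, and the number $t$ itself is never needed. The time and space satisfy $T(\ell)=2T(\ell/2)+O(\ell\log^7\ell)$ and $S(\ell)=S(\ell/2)+O(\ell)$.

(c) The values on $[0,2)$ are known. For $t=2,4,\dots,\ell/2$, extend them from $[0,t)$ to $[0,2t)$ by (a) and (b). ∎

Now let $N$ and $k\ge2$ be powers of two with $m=k^k\le N/2$. Let $b=N/m$, and divide $[N]$ into the blocks $B_j=[jb,(j+1)b)$ for $j\in[m]$.

Write block indices with $k$ digits in base $k$. For $i<j$, the *colour* of $(i,j)$ is the most significant position at which $i$ and $j$ differ. There are $k$ colours. For a colour $c$, we call $i$ *$c$-visible from $j$* if $i<j$ and the colour of $(i,j)$ is not $c$.

For $x\in B_j$ with $j\ge1$, define

$$e\,x=\bigsqcup_{i,i'<j}(f_{B_i}*f_{B_{i'}})\,x=(f_{<jb}*f_{<jb})\,x.$$

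Let $e_c\,x$ be the same supremum, restricted to pairs $i,i'$ that are both $c$-visible from $j$. We call $x$ *$c$-exceptional* if $e_c\,x\ne e\,x$.

Part (a) of the next lemma is the depth reduction argument of [EGS75, Val77]. Part (b) takes the place of the bound on the number of edges that this argument normally requires.

**Lemma 6.2.**

(a) *A sequence of block indices in which each is $c$-visible from the preceding one has at most $m/k$ terms.*

(b) *For some colour $c$, at most $2|Q|N/k$ elements are $c$-exceptional.*

*Proof.* (a) Delete the digit at position $c$ from each index. If $i$ is $c$-visible from $j$, then the most significant digit at which they differ survives. The shortened numbers therefore decrease strictly along the sequence, and there are only $k^{k-1}=m/k$ of them.

(b) Let $x\in B_j$ with $j\ge1$. By Lemma 2.3(c), $e\,x$ is already the supremum over at most $|Q|$ of the splittings that define it. Their factors lie in at most $2|Q|$ blocks $B_i$ with $i<j$. If $c$ is the colour of none of these pairs $(i,j)$, then $e_c\,x=e\,x$. Thus each $x$ is exceptional for at most $2|Q|$ colours. Averaging over the $k$ colours proves the claim. ∎

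**Theorem 6.3.** *The value $f\,n$ can be computed from $a^n$ simultaneously in time $O(n\log^9n)$ and space $o(n)$. The number of tapes does not depend on $Q$, $\Phi$ or $f\,1$.*

*Proof.* Let $N$ be the least power of two above $n$. For $m=k^k$, put $\gamma(k)=(2m^2)^{m+3}$. Let $k\ge2$ be the largest power of two with $\gamma(k)\le\log N$. The finitely many inputs for which there is no such $k$ are handled by the finite control. Then $m\le\log N$, and $k$ tends to infinity with $n$.

*The algorithm.* Compute $f$ on $B_0$ by Lemma 6.1(c), and keep it. Then try the colours $c$ in turn. For each, build the list of all pairs $(x,e\,x)$ with $x$ $c$-exceptional, in increasing order of $x$ and one block at a time, as follows.

Suppose the list is complete up to and including $B_j$. Then the following procedure $\mathrm{Block}(j)$ returns $f$ on $B_j$. For $j=0$ it returns the stored array. For $j\ge1$ it performs three steps.

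1. Start with the zero array on $B_j$. For all $i,i'$ that are $c$-visible from $j$, call $\mathrm{Block}(i)$ and $\mathrm{Block}(i')$. Convolve the results, join the part that lies in $B_j$ to the array, and discard both results.
2. Scan the list, and overwrite the array at each listed $x\in B_j$ with $e\,x$.
3. Apply Lemma 6.1(b) with $t=jb$ and $\ell=b$.

By induction on $j$, the array holds $e_c$ after the first step. It therefore holds $e$ after the second, and the third returns $f$ on $B_j$.

To extend the list from $B_{j-1}$ to $B_j$, call $\mathrm{Block}(i)$ and $\mathrm{Block}(i')$ for each pair $i,i'<j$ in turn. These calls use only the part of the list that is already complete. Accumulate both $e$ and $e_c$ on $B_j$, and append $(x,e\,x)$ wherever they differ.

Abandon the colour and erase the list as soon as it would exceed $2|Q|N/k$ entries. By Lemma 6.2(b), some colour is not abandoned. For the first such colour, $\mathrm{Block}(\lfloor n/b\rfloor)$ yields $f\,n$.

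*Space.* By Lemma 6.2(a), at most $m/k$ calls of Block are active at once. Each holds a bounded number of counters and of arrays of length $O(b)$. The stack therefore takes $O(bm/k)=O(N/k)$ cells. The stored block $B_0$, the extension step and the work area for Lemma 6.1 take a further $O(b)$ cells.

Store the list by writing, for each entry, its value in $Q$ and its distance $d$ from the previous entry in binary. The distances sum to at most $N$, and $\log_2d\le\log_2k+d/k$. As there are $O(N/k)$ entries, the list takes $O(N\log k/k)$ cells.

None of these constants depends on $k$. The total space is thus $O(N\log k/k)=o(n)$.

*Time.* A call of Block makes at most $2m^2$ direct calls, and calls nest to depth at most $m$. It therefore accounts for at most $(2m^2)^m$ calls in all. The extension steps and the final evaluation start $O(km^3)$ calls.

Apart from its recursive calls, each call or extension step performs at most $m^2$ convolutions, one pass over the list and one application of Lemma 6.1(b). This takes time $O(m^2N\log^8N)$. Since $k\le m$, the total time is

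$$O\big(\gamma(k)\,N\log^8N\big)=O(n\log^9n).$$

The stack, the list, the block $B_0$ and the subroutines use a fixed number of tapes. The data $Q$, $\Phi$ and $f\,1$ affect only the tape alphabet and the finite control. ∎

## 7. Languages without Boolean Grammars

We now turn the upper bounds into separations. The first one answers Okhotin's first question. It is essential here that Theorem 6.3 gives space $o(n)$. A bound $O(n)$, with a constant depending on the grammar, would not allow a single machine to simulate all the recognisers in linear space.

**Theorem 7.1.** *There is a language $D\subseteq a^*$ that is recognisable simultaneously in time $O(n\log^{11}n)$ and space $O(n)$, and that has no Boolean grammar.*

*Proof.* Let $\tau$ be the number of work tapes in Theorem 6.3. Enumerate all machines with input alphabet $\{a\}$ and $\tau$ work tapes as $M_0,M_1,\dots$, so that the binary expansion of $i$ describes $M_i$. Their work alphabets are arbitrary.

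A fixed machine $U$ with $\tau+O(1)$ tapes simulates $M_i$ tape by tape, encoding each symbol as a string of fixed length. Time and space grow only by a factor that depends on $i$.

On input $a^n$ with $n\ge1$, let $i$ be maximal such that $2^i$ divides $n$. Run $U$ on $M_i$ and $a^n$, and stop it if it exceeds $n\log^{10}n$ steps or $n$ work cells. Accept exactly if the simulation finishes within these limits and $M_i$ rejects. Let $D$ be the language accepted. Including the counters, this takes time $O(n\log^{11}n)$ and space $O(n)$.

Suppose $D$ has a Boolean grammar. By Example 2.5 and Theorem 6.3, some $M_i$ decides $D$ in time $O(n\log^9n)$ and space $o(n)$. If $n$ is a sufficiently large odd multiple of $2^i$, then the simulation of $M_i$ finishes within both limits. Hence $a^n\in D$ exactly if $M_i$ rejects $a^n$, a contradiction. ∎

Theorem 5.1 yields a natural example as well. Let $\mathrm{INEQ}$ be the set of pairs of regular expressions over $\{0,1\}$, built with union, concatenation and star, that denote different languages. We use two known facts.

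- By the space hierarchy theorem [SHL65], some language in $\mathrm{DSPACE}(n)$ cannot be recognised in space $o(n)$.
- By a theorem of Stockmeyer and Meyer [SM73], $\mathrm{INEQ}$ is context-sensitive, and every context-sensitive language reduces to it by a logarithmic-space reduction with output of linear length.

**Corollary 7.2.**

(a) *The context-sensitive language $\mathrm{INEQ}$ has no Boolean grammar.*

(b) *Some language in $\mathrm{DSPACE}(n)$ is not accepted in linear time by any one-dimensional cellular automaton on $n$ cells.*

*Proof.* If $\mathrm{INEQ}$ were Boolean, it would lie in $\mathrm{DSPACE}((n\log n)^{2/3})$ by Theorem 5.1. Recomputing the output symbols of the reductions on demand would place every language of $\mathrm{DSPACE}(n)$ in the same class. This contradicts the hierarchy theorem. Part (b) follows from that theorem and Example 5.2. ∎

Part (b) answers a question that goes back to Smith [Smi72], namely whether bounded cellular automata ever need more than linear time.

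## 8. Conclusions

We have obtained two space bounds for convolution equations, and with them answers to two of Okhotin's problems on Boolean grammars. Both proofs divide the underlying ternary relation along blocks. The first then counts splittings, so that their contributions can be added to a register and subtracted again. The second uses the fact that a supremum in a finite quantale has a bounded number of witnesses.

Several questions remain. We do not know whether the exponent $2/3$ can be lowered, or whether Theorem 7.1 holds for single-tape machines in time $O(n^2)$. Our separations rest on diagonalisation, and they apply equally to conjunctive and Boolean grammars. They therefore leave open whether negation adds expressive power.
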